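\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}
\def\ol{\overline}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\rr{\ol{\mathcal{R}}}
\def\mm{\ol{\mathcal{M}}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}
\title{Canonical volumes of covers and moduli of level curves}
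\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generically finite cover of complex $n$-folds has almost the same canonical volume per sheet as its Galois closure, provided that every nontrivial monodromy element fixes only a small proportion of the sheets. This proportion depends only on $n$ and on the accuracy required. Nothing is assumed about the base, the branch locus or the singularities. In particular, such a cover is of general type if and only if its Galois closure is, and the Hurwitz bound of Hacon, McKernan and Xu extends from automorphism groups to these non-Galois maps. We deduce the asymptotic canonical volume of the space of level-$\ell$ structures on any family of curves of maximal variation. We also show that the proportion of pluricanonical forms obstructed by the singularities of $\rr_{g,\ell}$ tends to zero as $\ell$ grows.
\end{abstract}

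\maketitle

For a large prime $\ell$, the modular curve $X_1(\ell)$ and its Galois closure $X(\ell)$ over the $j$-line have nearly the same ratio of genus to degree. This has little to do with elliptic curves. By the Riemann--Hurwitz formula, it happens for any cover of curves with hyperbolic Galois closure whose nontrivial monodromy elements fix few sheets. The same observation is the starting point of the work on the Guralnick--Thompson conjecture \cite{GT,LSa,LSh,FM}.

In higher dimension the ramification formula is not enough, because a cover has singularities, and these impose adjoint conditions on pluricanonical forms. The moduli space $\rr_{g,\ell}$ of genus-$g$ curves with a line bundle of order $\ell$ is a typical case. Extending \cite{HM,FL}, Chiodo and Farkas \cite{CF} determined its noncanonical singularities for $g\ge4$. They showed that these impose no conditions when $\ell\in\{1,2,3,4,6\}$, which is an ingredient of the proof that $\cR_{g,3}$ is of general type for $g\ge 12$ \cite{CEFS}. At every other level they found further noncanonical points, caused by junior ghost automorphisms, and they left open the effect of these points on pluricanonical forms.

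We show that the picture for curves survives in every dimension, for arbitrary covers and whatever their singularities. Write $\vol(X)$ for the volume of the canonical bundle of a smooth projective model of $X$. For a generically finite dominant map $f$, let the \emph{fixed point ratio} $\fpr(f)$ be the largest proportion of a general fibre fixed by a nontrivial element of the monodromy group.

\medskip
\noindent\textbf{Theorem A.} \emph{For every $n\ge1$ and $0<\eta<1$ there is an $\eps=\eps(n,\eta)>0$ with the following property. Let $f\colon X\dashrightarrow Y$ be a dominant rational map of $n$-dimensional complex varieties, with Galois closure $Z$ and monodromy group $G$. If $\fpr(f)\le\eps$, then
$$(1-\eta)\,\frac{\vol(Z)}{|G|}\ \le\ \frac{\vol(X)}{\deg f}\ \le\ \frac{\vol(Z)}{|G|}.$$
In particular, $X$ is of general type if and only if $Z$ is.}
\medskip

For a given permutation group, the estimate cannot hold for all covers unless the fixed point ratio is at most $\eta$. The dependence of $\eps$ on $n$ cannot be removed either (Remark \ref{rem:sharp}).

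Hacon, McKernan and Xu \cite[Thm.~1.1]{HMX1} generalised Hurwitz's bound $84(g-1)$: there is a constant $c_n$ such that an $n$-fold $Z$ of general type has at most $c_n\vol(Z)$ birational automorphisms. Their theorem bounds the degree of Galois maps. Theorem A gives almost the same bound for maps which are far from being Galois.

\medskip
\noindent\textbf{Corollary B.} \emph{If $X$ is of general type and $\fpr(f)\le\eps(n,\eta)$, then
$$\deg f\le \frac{c_n}{1-\eta}\,\vol(X).$$
The condition on $\fpr(f)$ holds in each of the following cases, where ``large'' depends only on $n$ and $\eta$.
\begin{enumerate}[\upshape(i)]
\item $G$ is almost simple of Lie type over a large field $\mathbb F_q$, with socle other than $\mathrm{PSL}_2(q)$.
\item $G$ is a large almost simple classical group, in a primitive non-subspace action.
\item $G$ is a primitive affine group in large characteristic.
\end{enumerate}}
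\medskip

We now return to level curves. Let $U$ be an irreducible variety carrying a family of smooth curves of genus $g\ge2$ with generically finite moduli map. Let $U_\ell\to U$ be the \'etale cover, possibly disconnected, which parametrises the line bundles of order $\ell$ on these curves. Its degree is $\Phi_{2g}(\ell)=\ell^{2g}\prod_{p\mid\ell}(1-p^{-2g})$. In \S\ref{sss:level} we attach to the family a logarithmic volume $v(U)>0$, independent of $\ell$.

\medskip
\noindent\textbf{Theorem C.} \emph{There is a constant $C=C(n,\eta)$ with the following property. If $\dim U=n$, and $\ell$ is divisible by a prime at least $Cg$ or by a prime power at least $(Cg)^2$, then
$$(1-\eta)\,v(U)\ \le\ \frac{\vol(U_\ell)}{\Phi_{2g}(\ell)}\ \le\ v(U).$$
Moreover, the components of $U_\ell$ which are not of general type have total degree at most $\eta\,\Phi_{2g}(\ell)$.}
\medskip

For fixed $g$ and $\eta$, only finitely many levels are excluded, for all families at once. Some components do have to be left out, since a pencil of curves on an abelian surface has torsion sections of every order. Applied to $\cM_g$ itself, Theorem C gives an asymptotic answer to the question of Chiodo and Farkas: the proportion of pluricanonical forms on the smooth locus of $\rr_{g,\ell}$ which extend to a desingularisation tends to $1$ as $\ell\to\infty$ (Corollary \ref{cor:ext}). We do not decide whether all of them extend, and our constants are not explicit.

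The closest earlier results concern covers of a fixed modular variety. Tai and Mumford proved that locally symmetric varieties of high level are of general type \cite{Mu}. Brunebarbe \cite{Br} proved this for all subvarieties of $\mathcal A_g(N)$ with $N>12g$; see also \cite{AV}. These results use ramification along the whole boundary, which fails for $\rr_{g,\ell}$. Non-Galois covers were treated for Siegel threefolds by Borisov \cite{Bo}, and for Hilbert modular varieties in \cite{BT,Me}. The method of comparing the number of forms with the number of adjoint conditions goes back to Tai \cite{Ta}, and Borisov combines it with estimates on fixed points. The new point here is that the comparison is uniform in the base.

The obstacle to uniformity is that the volume of the base orbifold is unbounded. We must therefore bound the adjoint conditions \emph{linearly} in this volume, without any control on the singularities. We first multiply by a Jacobian form, which removes all poles except those along places of bounded Mather discrepancy. We then construct a single linear system, of linearly bounded volume, which extracts all the remaining places. Finally we count conditions by adjunction on a minimal model.

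\medskip
\paragraph{\textbf{Structure of the paper.}} Section \ref{sec:covers} defines the junior places of a cover and estimates their density, first for covers with small fixed point ratio and then for level curves. Section \ref{sec:volume} shows that junior places of small density have little effect on the volume, and derives the statements above.

\section{Covers and level curves}\label{sec:covers}

We work over $\CC$ and use the terminology of \cite{KM}.

\subsection{Conventions on volumes and discrepancies}
A \emph{cover} of degree $d$ of an irreducible variety $Y$ is a disjoint union $X=\bigsqcup X_i$ of irreducible varieties, with generically finite dominant rational maps to $Y$ whose degrees add up to $d$. We put $\vol(X)=\sum\vol(X_i)$. The volume of a divisor is multiplied by the degree under generically finite pullback. Since pluricanonical forms pull back, we have
\begin{equation}\label{eq:trivial}
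\vol(X)\ge d\,\vol(Y).
\end{equation}
A Weil $\QQ$-divisor is \emph{$\QQ$-effective} if it is $\QQ$-linearly equivalent to an effective one.

A \emph{place} of $Y$ is a prime divisor $P$ on some smooth birational model, identified with its valuation. The order $\ord_P\sigma$ of a rational pluricanonical form does not depend on the model. Each place $Q$ of $X$ lies over a place $P$ of $Y$, with ramification index $e_Q$ and residue degree $d_Q$. The local monodromy around $P$ permutes the $d$ sheets, and $Q$ accounts for $d_Q$ of its cycles, each of length $e_Q$.

An \emph{orbifold pair} is a projective klt pair $(Y,\Delta)$ whose coefficients have the form $1-1/r$ with $r$ a positive integer. We write $a(P)=a(P;Y,\Delta)>0$ for the \emph{log} discrepancy. Suppose that $k(K_Y+\Delta)$ is Cartier. A section $\sigma$ of its pullback to $X$ is a rational $k$-canonical form on $X$, and
\begin{equation}\label{eq:order}
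\ord_Q\sigma=k\big(e_Q\,a(P)-1\big)+i_Q(\sigma),
\end{equation}
where $i_Q(\sigma)\ge0$ is the order of $\sigma$ as a section. This formula holds for pairs with arbitrary rational coefficients.

\subsection{Junior places}
By \eqref{eq:order}, poles can only occur where $e_Q\,a(P)<1$. We call such places junior, by analogy with the Reid--Tai criterion.

\begin{definition}
The \emph{junior density} of a degree-$d$ cover of $(Y,\Delta)$ is the supremum of
$$\frac1d\sum_{Q\text{ over }P,\ e_Q=e}e_Qd_Q$$
over all places $P$ of $Y$ and all integers $e\ge 1$ with $e\,a(P)<1$. It is zero if there are none.
\end{definition}

\subsubsection{Quotient pairs}\label{sss:quotient}
Let a finite group $G$ act faithfully on a smooth projective variety $Z$, and let $Y=Z/G$. There is a unique orbifold pair $(Y,\Delta)$ such that $K_Y+\Delta$ pulls back to $K_Z$ by the ramification formula. The support of $\Delta$ is the branch divisor, and $\vol(K_Y+\Delta)=\vol(Z)/|G|$.

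\begin{lemma}\label{lem:inertia}
Let $T\in G$ be the local monodromy around a place $P$ of $Y$. If $e\ge1$ and $e\,a(P)<1$, then $T^e\neq1$. Consequently, a cover $f$ of $Y$ with Galois closure $Z$ has junior density at most $\fpr(f)$.
\end{lemma}
\begin{proof}
Let $r$ be the order of $T$. A place of $Z$ over $P$ has log discrepancy $r\,a(P)$, and this is at least $1$ because $Z$ is smooth. Hence $e<r$. The sheets in cycles of length $e$ are fixed by $T^e$.
\end{proof}

\subsection{Level curves}
Let $U$ be as in the introduction.

\subsubsection{Full level structures}\label{sss:level}
For $N\ge3$, take a connected component of the cover of $U$ which trivialises the $N$-torsion of the Jacobian. It is Galois, with group $G_N\subseteq\mathrm{Sp}_{2g}(\ZZ/N)$. Choose a smooth projective equivariant model $Z_N$ with a morphism to $\mm_g$. We may assume that the reduced preimage $E_N$ of the locus of curves with a nonseparating node has simple normal crossings.

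The moduli space $\mathcal A_g(N)$ is fine, and it is finite over $\mathcal A_g$. So the Jacobian extends to an abelian scheme on $Z_N\setminus E_N$. If $N\mid N'$, it follows that $Z_{N'}\setminus E_{N'}$ is properly birational to a finite \'etale cover of $Z_N\setminus E_N$. Therefore
$$v(U):=\vol(K_{Z_N}+E_N)/|G_N|$$
depends neither on $N$ nor on the model. The next inequality is the one behind Brunebarbe's bound $N>12g$. We recall the argument.

\begin{lemma}[cf.\ \cite{Br}]\label{lem:arakelov}
The divisor $K_{Z_N}+E_N$ is big, and $\frac{12g}{N}(K_{Z_N}+E_N)-E_N$ is pseudoeffective.
\end{lemma}
\begin{proof}
Drop the index $N$. The local monodromies along $E$ are unipotent. Let $\mathbb E$ be the canonical extension of the Hodge bundle, let $\lambda=c_1(\mathbb E)$, and let $\theta\colon\mathbb E\to\mathbb E^\vee\otimes\Omega^1_Z(\log E)$ be the Higgs field. By \cite{Zu}, the divisor $K_Z+E$ is big, and $-c_1(\mathcal G)$ is pseudoeffective for each subsheaf $\mathcal G$ of $\ker\theta$ or of $\mathbb E^\vee$. By \cite{CP}, every quotient of $\Omega^1_Z(\log E)$ has pseudoeffective determinant.

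Take slopes with respect to a movable class $\alpha$ with $\lambda\cdot\alpha>0$. The maximal destabilising subsheaf of $\mathbb E$ has slope at least $\lambda\cdot\alpha/g$, so $\theta$ does not vanish on it. Maximal slopes add under tensor products \cite{GKP}. Thus
$$\lambda\cdot\alpha/g\le\mu_{\max}(\mathbb E^\vee)+\mu_{\max}\big(\Omega^1_Z(\log E)\big)\le(K_Z+E)\cdot\alpha.$$
By the duality of \cite{BDPP}, the class $g(K_Z+E)-\lambda$ is pseudoeffective.

At the generic point of a component of $E$, the family has stable reduction, with nodes $xy=t^{a_i}$. The multiplicity of the boundary class $\delta_0$ is the sum of the $a_i$ over the nonseparating nodes. The monodromy is trivial modulo $N$. By the Picard--Lefschetz formula, $N$ then divides the sum of the $a_i$ along any circuit of the dual graph. Hence $NE\le\delta_0$. Finally $12\lambda-\delta_0$ is pseudoeffective on $Z$, because $12\lambda-\delta$ is ample on $\mm_g$.
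\end{proof}

\subsubsection{The junior density of $U_\ell$}
For composite $\ell$ the fixed point ratio of $U_\ell$ need not be small. We therefore compare $U_\ell$ with a lower level.

\begin{lemma}\label{lem:level}
Let $p^\nu$ be the exact power of a prime $p$ dividing $\ell$, and assume that $N=p^{\lceil\nu/2\rceil}\ge3$. Then $U_\ell$ has junior density at most $2/N$ over the quotient pair $Z_N/G_N$.
\end{lemma}
\begin{proof}
Let $T\in\mathrm{Sp}_{2g}(\ZZ/\ell)$ be the local monodromy around $P$, and let $e\,a(P)<1$. By Lemma \ref{lem:inertia}, some entry of $T^e-1$ is not divisible by $N$. So the image of $T^e-1$ has at least $p^{\lfloor\nu/2\rfloor+1}\ge N$ elements. Its kernel then has at most $\ell^{2g}/N\le2\Phi_{2g}(\ell)/N$ elements.
\end{proof}

\section{The canonical volume of a cover}\label{sec:volume}

All the results of the introduction follow from one inequality, which we prove in \S\S\ref{ss:setup}--\ref{ss:count}.

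\begin{theorem}\label{thm:main}
For every $n\ge1$ and $0<\eta<1$ there is an $\eps(n,\eta)>0$ with the following property. Let $(Y,\Delta)$ be an $n$-dimensional orbifold pair with $L=K_Y+\Delta$ big. Let $D$ be a reduced divisor, possibly zero, such that $L-D$ is $\QQ$-effective. Let $X$ be a degree-$d$ cover which is unramified over the prime divisors of $Y$ outside $\Supp(\Delta+D)$. If $X$ has junior density at most $\eps(n,\eta)$, then
$$\vol(X)\ge(1-\eta)\,d\,\vol(L).$$
\end{theorem}

\subsection{Setup}\label{ss:setup}

\subsubsection{Three known results}
Besides the minimal model program \cite{KM,BCHM}, we use the following.

\begin{fact}[{\cite[Thms.~1.1 and 1.3]{HMX2}}]\label{fact:hmx}
There are constants $m_0\in\ZZ_{>0}$ and $\gamma_0>0$, depending only on $n$, with these properties.
\begin{enumerate}[\upshape(i)]
\item For every $n$-dimensional orbifold pair with $L=K_Y+\Delta$ big, the linear system $|\lfloor m_0L\rfloor|$ is birational.
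\item Let $\Gamma$ be a reduced divisor on a $\QQ$-factorial $n$-fold $Y'$. If $(Y',(1-\gamma)\Gamma)$ is log canonical for some $0<\gamma\le\gamma_0$, then so is $(Y',\Gamma)$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Variant~1.6]{PS}}]\label{fact:ps}
Let $(W,\Sigma)$ be a projective log canonical pair with $m(K_W+\Sigma)$ Cartier, and let $\pi\colon W\to\PP^n$ be a morphism. Then $\pi_*\cO_W(m(K_W+\Sigma))\otimes\cO(m(n+1))$ is globally generated.
\end{fact}

\begin{fact}[{Ohsawa--Takegoshi \cite{OT}, in the form of \cite{De}}]\label{fact:ot}
Let $\Omega$ be a Stein manifold, $x\colon\Omega\to\mathbb B$ a local biholomorphism to a ball of $\CC^n$, and $\varphi$ a smooth plurisubharmonic function on $\Omega$. For each $w\in\Omega$ there is a holomorphic function $F$ with
$$|F(w)|^2=e^{\varphi(w)}\qquad\text{and}\qquad\int_\Omega|F|^2e^{-\varphi}\,|dx|^2\le C_{\mathbb B}.$$
Here $dx=dx_1\wedge\dots\wedge dx_n$, and $C_{\mathbb B}$ depends only on the ball.
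\end{fact}

\subsubsection{Models and sizes}
By Fact \ref{fact:hmx} there are forms $\omega_0,\dots,\omega_n\in H^0(Y,\lfloor m_0L\rfloor)$ which define a dominant map $\pi_0\colon Y\dashrightarrow\PP^n$. Put $c=(n+1)m_0+1$.

By \cite[Prop.~2.36]{KM}, there is a log resolution on which the prime divisors with $a(P)<1$ are disjoint. By a \emph{model} we mean a log resolution $\mu\colon W\to Y$ of $(Y,\Delta+D)$ which dominates this one and on which $\pi_0$ is a morphism. We put
$$A=\pi_0^*\cO(1),\qquad \Sigma=\sum_{a(P)<1}P.$$
We write $\Gamma\ge\Sigma$ for the reduced divisor formed by the $\mu$-exceptional divisors and the strict transform of $\Supp(\Delta+D)$. Since $\Sigma$ is smooth, the pair $(W,\Sigma)$ is canonical. So all places with $a(P)<1$ appear on $W$. When we pass to a higher model, we take strict transforms of divisors $0\le B\le\Sigma$. This does not change the sections of multiples of $K_W+B$, twisted by line bundles pulled back from $W$.

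\begin{definition}
A $\QQ$-divisor $F$ on a model has \emph{size at most $s$} if $sL-\mu_*F$ is $\QQ$-effective.
\end{definition}

Bounds on sizes add, and they are preserved by pullback to higher models. If $F$ has size at most $s$, then $\vol(F)\le s^n\vol(L)$. The divisor $K_W$ has size at most $1$, and $A$ has size at most $m_0$. The ramification divisor of $\pi_0$ lies in $|K_W+(n+1)A|$, so $cL-\Delta=K_Y+(n+1)m_0L$ is $\QQ$-effective. Since $\mu_*\Gamma\le2\Delta+D$, both $\Sigma$ and $\Gamma$ have size at most $2c+1$.

We fix an integer $m>c$ such that $(1-c/m)^n\ge1-\eta/2$. From now on, \emph{bounded} means bounded in terms of $n$ and $\eta$ alone.

\subsection{Removing the deep poles}\label{ss:deep}
For a prime divisor $P\subset W$, let $j(P)$ be its multiplicity in the ramification divisor of $\pi_0$. Let $\beta(P)$ be the least real number $\beta\ge0$ such that $\ord_P\sigma\ge-k\beta$ for all $k\ge1$ and all $\sigma\in H^0(Y,\lfloor kL\rfloor)$. Then $\beta(P)=0$ outside $\Sigma$, and $\beta(P)\le1-a(P)$ on $\Sigma$. Define
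$$S=\{P\mid j(P)<(m-1)\beta(P)\},\qquad B=\Big(1-\frac1m\Big)\sum_{P\in S}\big(1-a(P)\big)P.$$
Each $P\in S$ is a component of $\Sigma$ and satisfies $j(P)<m$.

\begin{lemma}\label{lem:deep}
We have $\vol(K_W+B)\ge(1-\eta/2)\vol(L)$.
\end{lemma}
\begin{proof}
Consider the $c$-canonical form $\rho=\omega_i^{n+1}\bigwedge_{l\ne i}d(\omega_l/\omega_i)$. Up to sign, it does not depend on $i$. Choosing $i$ with $\ord_P\omega_i$ minimal, we find
$$\ord_P\rho=j(P)+(n+1)\ord_P\omega_i\ge j(P)-(c-1)\beta(P).$$
Let $t$ be sufficiently divisible and $\sigma\in H^0(Y,t(m-c)L)$. Then $\sigma\rho^t$ is a $tm$-canonical form, of order at least $t\big(j(P)-(m-1)\beta(P)\big)$ along every $P\subset W$. So it is a section of $tm(K_W+B)$. This gives $\vol(K_W+B)\ge(1-c/m)^n\vol(L)$.
\end{proof}

The poles along $S$ are already visible in weight $m$. The argument is modelled on Demailly's approximation of plurisubharmonic functions by Bergman kernels.

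\begin{lemma}\label{lem:pole}
For each $P\in S$, some section of $m(K_W+\Sigma+(n+1)A)$, viewed as a twisted $m$-canonical form, has a pole along $P$.
\end{lemma}
\begin{proof}
Choose $\sigma\in H^0(Y,\lfloor kL\rfloor)$ with
\begin{equation}\label{eq:negative}
j(P)+\tfrac{m-1}{k}\ord_P\sigma<0.
\end{equation}
Let $w_0$ be a general point of $P$. Let $x$ be affine coordinates on $\PP^n$ around $\pi_0(w_0)$, and $\mathbb B$ a ball centred at this point. Take a dense affine open set $W^\circ\subset W$ which is \'etale over this chart and on which $\sigma$ has neither zeros nor poles. Apply Fact \ref{fact:ot} to
$$\Omega=W^\circ\cap\pi_0^{-1}(\mathbb B),\qquad\varphi=\tfrac{m-1}{k}\log|\sigma/dx^k|^2.$$
For each $w\in\Omega$ we obtain a function $F_w$, and hence an $m$-canonical form $F_w\,dx^m$.

In local coordinates $z$ on $\pi_0^{-1}(\mathbb B)$, write $F_w\,dx^m=h_w\,dz^m$, $\sigma=\psi\,dz^k$ and $dx=J\,dz$. The two properties of $F_w$ become
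$$|h_w(w)|=|\psi(w)|^{(m-1)/k}\,|J(w)|,\qquad \int|h_w|^2|\psi|^{-2(m-1)/k}|dz|^2\le C_{\mathbb B}.$$
Let $s$ be a local equation of $\Sigma$. Since $s^k\psi$ is holomorphic, the functions $s^{m-1}h_w$ are locally bounded in $L^2$, uniformly in $w$. So they extend holomorphically, and they are locally uniformly bounded. In particular $F_w\,dx^m$ is a holomorphic section of $m(K_W+\Sigma)$ over $\pi_0^{-1}(\mathbb B)$.

Suppose that the lemma fails. By Fact \ref{fact:ps} and GAGA, global sections generate the twisted analytic direct image at $\pi_0(w_0)$. Hence every $h_w$ is holomorphic near $w_0$. By the maximum principle the $h_w$ are then uniformly bounded near $w_0$. But \eqref{eq:negative} shows that $|h_w(w)|\to\infty$ as $w\to w_0$, a contradiction.
\end{proof}

\subsection{Extracting the remaining places}\label{ss:extract}
The map $\pi_0$ may contract elements of $S$, and their number is not bounded. The key point is that they can all be extracted in boundedly many steps.

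\subsubsection{An invariant of a place}
Let $M$ be a base point free divisor on a model, and $P$ a prime divisor. Let $\Lambda_M(P)\subseteq\Omega^1_{W,P}$ be the $\cO_{W,P}$-submodule spanned by the forms $d(s/s_0)$, where $s,s_0\in H^0(W,M)$ and $s_0$ does not vanish on $P$. If $M'$ is also base point free, then
$$\Lambda_{M+M'}(P)\supseteq\Lambda_M(P)+\Lambda_{M'}(P).$$
If $M$ is big, then $\Lambda_M(P)$ has finite colength $j_M(P)$. For birational $|M|$, this is the Mather discrepancy of $P$ over the image \cite{dFEI}. We have $j_A(P)\le j(P)$.

For $M$ big, $n+1$ general sections define a generically finite morphism $\pi\colon W\to\PP^n$. By Nakayama's lemma, the image of $\pi^*\Omega^1_{\PP^n}$ at each $P\in S$ is $\Lambda_M(P)$. We say that $M$ \emph{contracts} $P$ if $M^{n-1}\cdot P=0$, that is, if $\dim\pi(P)\le n-2$.

\subsubsection{The extraction}
The following descent is modelled on Zariski's procedure for reaching a place by blowing up its centres \cite[Lem.~2.45]{KM}. We cannot bound the size of those blowups, so we blow up direct images of adjoint bundles instead.

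\begin{proposition}\label{pro:extract}
On some model there is a big and base point free divisor $M$ of bounded size which contracts no element of $S$.
\end{proposition}
\begin{proof}
Suppose that $M$ is the sum of $A$ and a base point free divisor. We construct a base point free divisor $M'$, whose size is bounded in terms of $n$, $m$ and the size of $M$, such that
\begin{equation}\label{eq:drop}
j_{M+M'}(P)<j_M(P)\qquad\text{for every $P\in S$ contracted by $M$.}
\end{equation}
The proposition follows by starting from $A$ and repeating this $m$ times. Indeed $j_A(P)<m$ on $S$, and a divisor which is not contracted by $M$ is not contracted by $M+M'$.

Choose $\pi$ as above, and put $\cF=\pi_*\cO_W(m(K_W+\Sigma))$. For $P\in S$, let $\zeta$ be the generic point of $\pi(P)$, and let $\nu_P$ be the largest order of pole along $P$ of a form in the stalk $\cF_\zeta$. Lemma \ref{lem:pole} remains true with $M$ in place of $A$, because $M-A$ is base point free. Hence $1\le\nu_P\le m$.

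For $0\le r\le n-2$, let $S_r=\{P\in S\mid\dim\pi(P)=r\}$. Define $\Sigma_r$ from $\Sigma$ by lowering the coefficient of each $P\in S_r$ to $(\nu_P-1)/m$. As $\nu_P\ge1$, this divisor is effective. So Fact \ref{fact:ps} applies to
$$\cF_r=\pi_*\cO_W(m(K_W+\Sigma_r))\subseteq\cF.$$
On a higher model, let $M_r$ be the base point free moving part of $|m(K_W+\Sigma_r+(n+1)M)|$. The divisor $M'=\sum_rM_r$ has the required size.

To prove \eqref{eq:drop}, take $P\in S_r$. If the image of an element of $S_r$ contains $\zeta$, then it equals $\pi(P)$, as it has the same dimension. Therefore
$$\mathfrak m_\zeta\,\cF_\zeta\subseteq(\cF_r)_\zeta.$$
Trivialise $\cO(1)$ near $\zeta$. The sections which define $M_r$ give generators $\tau_0,\dots,\tau_l$ of $(\cF_r)_\zeta$ over $\cO_{\PP^n,\zeta}$. We may assume that $\tau_0$ has the least order along $P$. Choose $\tau\in\cF_\zeta$ with a pole of order $\nu_P$ along $P$. Then the function $z=\tau_0/\tau$ vanishes on $P$.

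For $y\in\mathfrak m_\zeta$ we can write $y\tau=\sum a_i\tau_i$ with $a_i\in\cO_{\PP^n,\zeta}$. Thus $y/z=\sum a_i\,\tau_i/\tau_0$, and
$$d(y/z)\in\Lambda_M(P)+\Lambda_{M_r}(P)\subseteq\Lambda_{M+M'}(P).$$
Since $\zeta$ has codimension at least $2$, we can pick two members $y_1,y_2$ of a regular system of parameters at $\zeta$, with $\ord_Py_1\le\ord_Py_2$. Then $\Lambda_{M+M'}(P)$ contains
$$d\Big(\frac{y_2}{z}\Big)-\frac{y_2}{y_1}\,d\Big(\frac{y_1}{z}\Big)=\frac1z\Big(dy_2-\frac{y_2}{y_1}\,dy_1\Big).$$
The forms $dy_1,dy_2$ are part of a basis of $\Lambda_M(P)$, and $1/z$ has a pole along $P$. So this element does not lie in $\Lambda_M(P)$, which proves \eqref{eq:drop}.
\end{proof}

\subsection{Counting the adjoint conditions}\label{ss:count}

\subsubsection{A minimal model}
Fix $M$ and $W$ as in Proposition \ref{pro:extract}, with a morphism $\pi\colon W\to\PP^n$ as above. Fix a rational number $0<\gamma\le\min(\gamma_0,1/2m)$, depending only on $n$ and $m$.

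Since $\pi$ is generically finite, the klt pair $(W,(1-\gamma)\Gamma)$ has a $\QQ$-factorial minimal model $Y'$ over $\PP^n$ \cite{BCHM}. No element of $S$ is contracted by $W\dashrightarrow Y'$, because none is contracted by $\pi$. We keep the letters $P$, $B$, $\Gamma$, $M$ for the transforms on $Y'$. By Fact \ref{fact:hmx}(ii), the pair $(Y',\Gamma)$ is log canonical. Negative extremal rays have length at most $2n$ \cite[Thm.~3.7]{KM}, so
$$H=K_{Y'}+(1-\gamma)\Gamma+2nM$$
is nef. The number $H^n$ is the volume of the corresponding divisor on $W$, which has bounded size. Moreover $K_{Y'}+2nM$ is $\QQ$-effective, by the ramification formula for $\pi$. Hence, for a bounded constant $C_1$,
\begin{equation}\label{eq:linear}
\sum_{P\in S}H^{n-1}\cdot P\le H^{n-1}\cdot\Gamma\le2H^n\le C_1\vol(L).
\end{equation}

Let $f\colon X'\to Y'$ be the normalisation of $Y'$ in $X$. It is unramified in codimension one outside $\Gamma$.

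\subsubsection{Leading coefficients}
Fix $P\in S$ and a prime divisor $Q\subset X'$ over $P$, and put $e=e_Q$. In the next two lemmas we work on the component of $X'$ which contains $Q$. Let $\bar f\colon\bar Q\to\bar P$ be the map between the normalisations. Let $\Theta\ge0$ be the different \cite[\S4.1]{Ko}, so that
$$(K_{Y'}+P)|_{\bar P}\sim_\QQ K_{\bar P}+\Theta.$$
The leading coefficient of a section along $Q$ may have poles where $Q$ meets the rest of $f^{-1}(P)$. The different bounds these poles.

\begin{lemma}\label{lem:local}
Let $F$ be an effective Cartier divisor on $X'$ with multiplicity $i$ along $Q$. Then
$$\Big(F-\frac ie\,f^*P\Big)\Big|_{\bar Q}+\frac ie\,\bar f^*\Theta\ \ge\ 0.$$
\end{lemma}
\begin{proof}
The statement concerns points of codimension $2$ in $X'$. Cutting by general hyperplane sections of $Y'$, we may assume that $n=2$. Fix a point of $\bar Q$, with images $x\in X'$ and $y\in Y'$.

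The analytic germ $(Y',y)$ is klt, so it is the quotient of $(\CC^2,0)$ by a finite group acting freely off the origin. The preimage of $\Gamma$ is log canonical. In suitable coordinates it is therefore contained in $\{z_1z_2=0\}$. By purity, $f$ is \'etale off $\Gamma$ near $y$. So, for a suitable $r$, the composite of $(t_1,t_2)\mapsto(z_1,z_2)=(t_1^r,t_2^r)$ with the quotient map lifts to a finite surjection onto $(X',x)$. We may assume that the axis $\{t_1=0\}$ maps onto the chosen branch of $Q$. It suffices to check the inequality on this axis, which the pullback of $F$ contains with multiplicity $ri/e$.

The preimage of $P$ is either $\divi(z_1)$ or $\divi(z_1z_2)$. In the first case, the pullback of $F-\frac ief^*P$ is effective. In the second case, its restriction to $\{t_1=0\}$ is at least $-\frac{ri}{e}[0]$. But then $K_{\bar P}+\Theta$ pulls back to $K+[0]$ on $\{z_1=0\}$, so $\Theta$ has coefficient $1$ at the point in question. Its pullback to $\{t_1=0\}$ is thus at least $r[0]$.
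\end{proof}

For $k$ sufficiently divisible, let $V_k$ be the space of sections of the pullback of $k(K_W+B)$ to the normalisation of $W$ in $X$. Then
\begin{equation}\label{eq:Vk}
\dim V_k=d\,\vol(K_W+B)\,\frac{k^n}{n!}+o(k^n).
\end{equation}
As $W\dashrightarrow Y'$ extracts no divisor, we have $V_k\subseteq H^0(X',kf^*(K_{Y'}+B))$. Let $b$ be the coefficient of $P$ in $B$.

\begin{lemma}\label{lem:step}
For $0\le i<kb$, put $\mathrm{gr}^i=\{\sigma\in V_k\mid i_Q(\sigma)\ge i\}/\{\sigma\in V_k\mid i_Q(\sigma)>i\}$. Then, uniformly in $i$,
$$\dim\mathrm{gr}^i\le(k/\gamma)^{n-1}\,d_Q\,(H^{n-1}\cdot P)+O(k^{n-2}).$$
\end{lemma}
\begin{proof}
We may assume that some $\sigma_0\in V_k$ has $i_Q(\sigma_0)=i$. The map $\sigma\mapsto(\sigma/\sigma_0)|_Q$ embeds $\mathrm{gr}^i$ in $\CC(Q)$. By Lemma \ref{lem:local}, the poles of these functions are bounded by
$$\Big(\divi(\sigma_0)-\frac ie\,f^*P\Big)\Big|_{\bar Q}+\frac ie\,\bar f^*\Theta\ \sim_\QQ\ k\,\bar f^*\Xi.$$
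Here $\divi(\sigma_0)$ is the divisor of $\sigma_0$ as a section, and $\Xi=(K_{Y'}+B-sP)|_{\bar P}+s\Theta$ with $s=i/ke\in[0,b)$. By adjunction,
\begin{align*}
\Xi&\sim_\QQ K_{\bar P}+(1+s)\Theta+(B-bP)|_{\bar P}-(1-b+s)P|_{\bar P},\\
H|_{\bar P}&\sim_\QQ K_{\bar P}+2nM+\Theta+(1-\gamma)(\Gamma-P)|_{\bar P}-\gamma P|_{\bar P}.
\end{align*}
Put $u=(1-b+s)/\gamma$. Since $1-b\ge1/m\ge2\gamma$, we have $2\le u\le1/\gamma$. The normal bundle of $P$ cancels in the difference
$$uH|_{\bar P}-\Xi\sim_\QQ(u-1)(K_{\bar P}+2nM)+2nM+(u-1-s)\Theta+\big(u(1-\gamma)(\Gamma-P)-(B-bP)\big)\big|_{\bar P}.$$
Since $M$ does not contract $P$, it defines a generically finite morphism $\bar P\to\PP^{n-1}$. So $K_{\bar P}+2nM$ is $\QQ$-effective. The other three terms are effective.

Now resolve the linear system on $\bar Q$ given by $\mathrm{gr}^i$, and let $F$ be its moving part. As $H$ is $\QQ$-Cartier, we have shown that $kuH-F$ is $\QQ$-effective on the resolution. Let $r$ be the dimension of the image of the system. This image is nondegenerate, so its degree is at least $\dim\mathrm{gr}^i-r$. Since $F$, $H$ and $M$ are nef, and $M$ is big and base point free on $Q$, we get
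$$\dim\mathrm{gr}^i-r\le F^r\cdot M^{n-1-r}\le(k/\gamma)^r\,d_Q\,(H^r\cdot M^{n-1-r}\cdot P).$$
The case $r=n-1$ gives the main term, and the other cases give $O(k^{n-2})$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}
Let $\eps$ be the junior density of $X$. A form in $V_k$ is holomorphic on a smooth projective model of $X$ if it has no pole at any place $Q$. We apply \eqref{eq:order} to the canonical pair $(W,B)$. A pole can only occur if $Q$ lies over some $P\in S$ and $e_Q(1-b)<1$, where $b$ is the coefficient of $P$ in $B$. It does not occur if $i_Q(\sigma)\ge kb$.

We have $1-b\ge\max(a(P),1/m)$. So such a place $Q$ is junior, and $e_Q<m$. For fixed $P$, the sum of the $d_Q$ over these places is therefore at most $m\eps d$. Each $Q$ involves at most $k$ values of $i$. By Lemma \ref{lem:step} and \eqref{eq:linear}, the holomorphic forms have codimension at most
$$m\,\eps\,d\,\gamma^{1-n}\,C_1\vol(L)\,k^n+O(k^{n-1})$$
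in $V_k$. Letting $k\to\infty$, and using \eqref{eq:Vk} and Lemma \ref{lem:deep}, we obtain
$$\vol(X)\ge\Big(1-\frac\eta2-n!\,m\,\gamma^{1-n}C_1\,\eps\Big)\,d\,\vol(L).$$
The numbers $m$, $\gamma$ and $C_1$ depend only on $n$ and $\eta$. So we may take $\eps(n,\eta)=\eta\,\gamma^{n-1}/(2\,n!\,m\,C_1)$.\qed

\subsection{Consequences}

\subsubsection{Proof of Theorem A and Corollary B}
The upper bound in Theorem A is \eqref{eq:trivial}, applied to $Z\dashrightarrow X$. For the lower bound we may assume that $Z$ is of general type, and that it is smooth and projective with a regular action of $G$. Replace $Y$ by the quotient pair of \S\ref{sss:quotient}. The bound then follows from Lemma \ref{lem:inertia} and Theorem \ref{thm:main} with $D=0$.

If $X$ is of general type, then so is $Z$, and $\vol(Z)/|G|\ge1/c_n$. This gives the inequality of Corollary B. In case (i), Liebeck and Saxl \cite[Thm.~1]{LSa} prove that $\fpr(f)\le4/3q$, apart from finitely many groups; see also \cite[\S2]{Bu}. In case (ii), Liebeck and Shalev \cite{LSh} prove that an element $T$ of prime order fixes a proportion less than $|T^G|^{-\kappa}$ of the points, where $\kappa>0$ is an absolute constant. The size of the conjugacy class $T^G$ tends to infinity with $|G|$. In case (iii), the fixed points of a nontrivial element lie in an affine hyperplane over $\mathbb F_p$, so $\fpr(f)\le1/p$.\qed

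\begin{remark}\label{rem:sharp}
Three examples show the limits of Theorem A.
\begin{enumerate}[(i)]
\item Suppose that $T\in G$ has prime order and fixes a proportion $\phi$ of the sheets. Take a connected $G$-cover of $\PP^1$ and add many branch points with monodromy $T$. By Riemann--Hurwitz, the ratio of $\vol(X)/\deg f$ to $\vol(Z)/|G|$ tends to $1-\phi$. Products with a fixed variety of general type give the same limit in every dimension.
\item Let $C$ be a curve of genus $2$ and let $n=3r\ge6$. The map $(\mathrm{Sym}^3C)^r\to\mathrm{Sym}^nC$ has fixed point ratio $2/(n-1)$. Its source is uniruled, whereas its Galois closure $C^n$ is of general type. So $\eps$ must depend on $n$.
\item Multiplication by a large prime $p$ on a non-isotrivial rational elliptic surface with a section has fixed point ratio at most $1/p$. Its source is rational, whereas its Galois closure dominates $X(p)$. So intermediate Kodaira dimensions need not descend.
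\end{enumerate}
\end{remark}

\subsubsection{Proof of Theorem C}
Every component $X_i$ of $U_\ell$ is dominated by $Z_\ell$. If $X_i$ has degree $d_i$ over $U$, then \eqref{eq:trivial} gives $\vol(X_i)\le d_i\,v(U)$. This proves the upper bound, and reduces the last assertion to the lower bound.

By assumption we can choose $N\ge Cg$ as in Lemma \ref{lem:level}. We take $C>24$. Write $Z=Z_N$ and $E=E_N$, and let $(Y,\Delta)$ be the quotient pair. By Lemma \ref{lem:arakelov}, the divisors $K_Z$ and $K_Z-E$ are big, and
$$\vol(K_Y+\Delta)\ge(1-12/C)^n\,v(U).$$
Let $D$ be the sum of those components of the image of $E$ which are not in $\Supp\Delta$. Its pullback to $Z$ is at most $E$, so $K_Y+\Delta-D$ is big. The Jacobian extends to an abelian scheme on $Z\setminus E$, so $U_\ell$ is unramified over the prime divisors outside $\Supp(\Delta+D)$. Its junior density is at most $2/N\le1/C$.

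Now choose $C$ so that $1/C\le\eps(n,\eta/2)$ and $(1-12/C)^n\ge1-\eta/2$. Theorem \ref{thm:main} gives the lower bound.\qed

\subsubsection{Pluricanonical forms on $\rr_{g,\ell}$}
We end with the extension problem of \cite{CF}.

\begin{corollary}\label{cor:ext}
Fix $g\ge4$, and let $\widehat{\cR}_{g,\ell}\to\rr_{g,\ell}$ be desingularisations. Then
$$\lim_{\ell\to\infty}\ \lim_{k\to\infty}\ \frac{h^0\big(\widehat{\cR}_{g,\ell},K^{\otimes k}\big)}{h^0\big((\rr_{g,\ell})^{\mathrm{reg}},K^{\otimes k}\big)}=1.$$
\end{corollary}
\begin{proof}
Let $U\subset\cM_g$ be the locus of curves without automorphisms, so that $U_\ell$ is a dense open subset of $\rr_{g,\ell}$. The ratio is at most $1$. By Theorem C, it is therefore enough to show that the $\QQ$-Cartier divisor $K_{\rr_{g,\ell}}$ has volume at most $\Phi_{2g}(\ell)\,v(U)$.

The space $\rr_{g,\ell}$ is the coarse space of a smooth proper Deligne--Mumford stack \cite{CF}. A local section of $kK_{\rr_{g,\ell}}$ gives a regular form on this stack. Consider the morphism $Z_\ell\to\rr_{g,\ell}$, of degree $|G_\ell|/\Phi_{2g}(\ell)$. At the generic point of a prime divisor outside $E_\ell$, the curve has stable reduction of compact type and the torsion point extends. So the morphism lifts to the stack there, and the form pulls back to a regular form. Along $E_\ell$ the morphism lifts after a ramified base change, so the pole has order less than $k$. The pullback of $K_{\rr_{g,\ell}}$ is thus at most $K_{Z_\ell}+E_\ell$, which gives the required bound.
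\end{proof}

\end{document}
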